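# Adiabatic Local Search Along the Quantum Walk Path with a Yes/No Oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wong and Meyer showed that an adiabatic search can follow the Continuous-Time Quantum Walk (CTQW) only with a catalyst stronger than a Yes/No oracle. Chiang and Alsing restored the Yes/No oracle, but their ground state leaves the walk's path. We obtain both properties at once by controlling the oracle on one ancilla qubit. The ground state stays within any chosen distance $\delta$ of the walk, and the search keeps its $O(\sqrt N)$ running time. Over all catalysts and ancillas, the optimal adiabatic cost of following the walk is $\Theta(\sqrt N/\min\{\delta,M\delta^2\})$ at energy scale $M$. Without an energy limit it is asymptotic to $\pi\sqrt N/(16\delta)$. We also give the reverse mapping, and we prove that the optimal cost with no prescribed path is exactly $\sqrt{N-1}/2$.

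## I. Introduction

Unstructured search can be formulated in many models of quantum computation, so it is a natural test of how the models are related. Grover's circuit [1], the CTQW of Farhi and Gutmann [2, 3], and the adiabatic local search of Roland and Cerf [4] all find one marked item among $N$ in time $O(\sqrt N)$. They do not visit the same states. The Adiabatic Quantum Computing (AQC) algorithm follows Grover's real path, while the walk carries a relative phase $i$.

Wong and Meyer [5] computed the Hamiltonian on the two-dimensional search subspace whose ground state is the state of the walk. It contains a catalyst that moves amplitude directly to the marked item, and they concluded that the two models are irreconcilable. Chiang and Alsing [6] replaced this catalyst by a $Z$ oracle, tuned its coefficient, and found $O(\sqrt N)$ running times numerically. Their modified Hamiltonians are real, so the ground state no longer follows the walk. The hybrid schedules of Morley et al. [7] interpolate between the two algorithms by relaxing adiabaticity. To our knowledge, no earlier adiabatic algorithm follows the walk with a Yes/No oracle at Grover's speed.

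Running times have been optimized within particular families of Hamiltonians [8, 9]. The bound $\Omega(\sqrt N)$ holds for any driver [2, 10]. For the two-term interpolation, García-Pintos et al. [11] showed that staying $\epsilon$-close to the ground state takes time $\Omega(\sqrt N/\epsilon)$.

This work makes two contributions. First, we resolve the irreconcilability issue in both directions, to any accuracy, using one ancilla qubit. We show that controlling the oracle is necessary for the adiabatic direction. Second, we optimize over all catalysts and ancillas, both when the ground state must follow the walk and when it is free. The constructions use a complex weak value [12] and energy penalties of the kind found in Hamiltonian gadgets [13]. The lower bounds adapt the averaged state of the adversary method [14] to ground states.

Section II fixes the model. Section III gives the obstruction and the two mappings. Section IV bounds the gap for arbitrary catalysts. Section V derives the optimal cost, and Section VI concludes. The longer derivations are in the appendices.

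## II. Background

### A. Continuous-Time Quantum Walk

Let $|\omega\rangle$ be the marked vertex and $|\psi_0\rangle$ the uniform superposition, with projectors $P_\omega$ and $P_0$. Set

$$x=\frac1{\sqrt N},\qquad \lambda=x\sqrt{1-x^2},\qquad |y\rangle=\frac{|\omega\rangle-x|\psi_0\rangle}{\sqrt{1-x^2}}.$$

In the orthonormal basis $\{\psi_0,y\}$,

$$P_\omega=\begin{pmatrix}x^2&\lambda\\ \lambda&1-x^2\end{pmatrix}.\tag{1}$$

The walk on the complete graph has Hamiltonian $-P_0-P_\omega$. Up to a global phase, its state at $\tau=xt\in[0,\pi/2]$ is

$$W_\omega(\tau)=\cos\tau\,|\psi_0\rangle+i\sin\tau\,|\omega\rangle\simeq\cos\theta\,|\psi_0\rangle+e^{i\beta}\sin\theta\,|y\rangle.\tag{2}$$

Here $c_0=\cos\tau+ix\sin\tau$, $\cos\theta=|c_0|$ and $e^{i\beta}=i\bar c_0/|c_0|$. The angle $\theta$ increases from $0$ to $\arccos x$, while $\beta$ decreases from $\pi/2$ to $0$. Grover's path is $G_\omega(\theta)=\cos\theta|\psi_0\rangle+\sin\theta|y\rangle$.

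Distances between states are Euclidean and minimized over the global phase. We write $\mathbb E$ for the average over $\omega$.

### B. Adiabatic Quantum Computing

A *Yes/No path* is a continuous, piecewise $C^1$ family

$$H_\omega(s)=D(s)+V_\omega(s),\qquad V_\omega=P_\omega\otimes B(s),\qquad\|B(s)\|\le1,\tag{3}$$

with unique ground states $\phi_\omega(s)$. The second factor is a finite-dimensional ancilla. The Hermitian operators $D$ and $B$ do not depend on $\omega$ and are otherwise arbitrary, so $D$ contains the driver and all oracle-independent catalysts.

The term $V_\omega$ is the Hamiltonian form of a controlled query. It applies a phase to the marked vertex at a rate set by the ancilla, and it never moves amplitude between vertices. The $Z$ catalysts of [6] correspond to scalar $B$.

The *width* of a path is the largest difference between two eigenvalues of any $H_\omega(s)$. A path *$\delta$-follows the walk* if every $\phi_\omega(s)$ is within $\delta$ of $W_\omega(\tau(s))\otimes a(s)$. Here $\tau(s)$ runs continuously from $0$ to $\pi/2$, and neither $\tau(s)$ nor the unit vector $a(s)$ depends on $\omega$. In particular, the ancilla cannot store the answer.

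Let $g(s)$ be the smallest ground-state gap over $\omega$. Let $v(s)$ be the largest norm of the component of $\partial_s\phi_\omega$ orthogonal to $\phi_\omega$. The local adiabatic condition is $|\dot s|\,v/g\le\epsilon$. The fastest schedule satisfying it takes time $\mathcal C/\epsilon$, where

$$\mathcal C=\int\frac{v(s)}{g(s)}\,ds\tag{4}$$

is the *adiabatic cost*, the local form of path length over gap [15].

For two levels, $v/g=|\langle1|H'|0\rangle|/g^2$. In general $v/g\le\|H'\|/g^2$, so lower bounds on $\mathcal C$ also apply under the usual norm condition. Unlike the integral $\int ds/g^2$ evaluated in [6], the cost does not depend on how the path is parametrized.

To bound the true error we use the standard integration by parts behind the adiabatic theorem [16].

**Lemma 1.** Suppose $H(t)\phi(t)=0$ and $H(t)\eta(t)=\dot\phi(t)$, where $\eta$ is continuous and piecewise $C^1$. Then the solution of the Schrödinger equation started at $\phi(0)$ stays within $2\sup\|\eta\|+\int\|\dot\eta\|\,dt$ of $\phi(t)$.

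*Proof.* We have $(i\partial_t-H)(\phi+i\eta)=-\dot\eta$. Apply Duhamel's formula. ∎

## III. Quantum Walk to Adiabatic Search Mapping

### A. The Irreconcilability Issue: Uncontrolled Oracles

For unit vectors $f_\omega$, put $\rho_\omega=|f_\omega\rangle\langle f_\omega|$ and $\bar\rho=\mathbb E\rho_\omega$. Define

$$\Phi(f)=\mathbb E\operatorname{tr}\big(\bar\rho\,[V_\omega,\rho_\omega]\big).$$

**Lemma 2.**

- (a) $\Phi(f)=0$ if each $f_\omega$ is an eigenvector of $H_\omega$. The same holds if each $f_\omega$ is a real vector tensored with a common ancilla state.
- (b) If each $f_\omega$ is within $\delta$ of $f'_\omega$, then $|\Phi(f)-\Phi(f')|\le4\sqrt2\,x\delta$.
- (c) Under Schrödinger evolution, $\big|\frac d{dt}\operatorname{tr}\bar\rho^2\big|=2|\Phi|\le4x$.

*Proof.* Since $\operatorname{tr}(\bar\rho[D,\bar\rho])=0$, we may replace $V_\omega$ by $H_\omega$ in $\Phi$. This gives the first claim of (a) and the equality in (c). In the real case, $\Phi$ is a multiple of the trace of a symmetric matrix times an antisymmetric one, so it vanishes.

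For Hermitian $X$ we have $\mathbb E\|V_\omega X\|_2^2\le x^2\|X\|_2^2$. Therefore

$$\big|\mathbb E\operatorname{tr}(X[V_\omega,Y_\omega])\big|\le2x\|X\|_2\max_\omega\|Y_\omega\|_2.$$

This gives $|\Phi|\le2x$. For (b), apply it to each of the two arguments in turn, using $\|\rho_\omega-\rho'_\omega\|_2\le\sqrt2\,\delta$. ∎

Let $N\ge4$. Consider a search that starts in an $\omega$-independent state and ends within $1/4$ of $|\omega\rangle\otimes a$. It lowers $\operatorname{tr}\bar\rho^2$ from $1$ to at most $1/N+1/4\le1/2$. By (c) it takes time at least $\sqrt N/8$, so the controlled oracle obeys Grover's bound. If the search also stays within $\epsilon$ of a family described in (a), then (b) and (c) give

$$T\ge\frac{\sqrt N}{23\,\epsilon}.\tag{5}$$

This extends the $\Omega(\sqrt N/\epsilon)$ bound of [11] to all oracle-independent catalysts.

**Theorem 1.** If $B(s)$ is always a multiple of the identity, no Yes/No path $\delta$-follows the walk with $\delta\le(1-1/N)/9$. For general $B$, no Yes/No path follows it with $\delta=0$.

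*Proof.* Let $B=bI$, and evaluate $\Phi$ with $V_\omega=P_\omega\otimes I$. It vanishes on the ground states. For $b\ne0$ this follows from Lemma 2(a), and for $b=0$ all the ground states coincide. For the walk,

$$\mathbb E|W_\omega\rangle\langle W_\omega|=\cos^2\tau\,P_0+x^2\sin^2\tau\,I,\tag{6}$$

which gives $|\Phi|=2x(1-x^2)\cos^3\tau\sin\tau$. At $\tau=\pi/6$, Lemma 2(b) forces

$$\delta\ge\frac{3\sqrt3}{32\sqrt2}(1-x^2)>\frac{1-x^2}9.$$

If $\delta=0$, compress $H_\omega$ to $\mathbb C^N\otimes a$. The result has a scalar oracle coefficient and unique ground state $W_\omega$, which we have just excluded. ∎

The obstruction of [5] thus holds for every driver, including those of [6], as long as the oracle is uncontrolled.

### B. CTQW-Following Adiabatic Search with One Ancilla Qubit

We attach slightly different ancilla states $p$ and $q$ to the two branches of (2). Although $B$ is Hermitian, $\langle q|B|p\rangle$ can have any phase. It supplies the phase that previously required the strong catalyst.

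Fix parameters $0<\zeta\le1$, $0<\delta\le\zeta/2$ and $0<r\le1/(1+2\zeta)$. Use $\tau$ as the path parameter, and set

$$\alpha=\frac{\delta}{\sin\theta\cos\theta+\zeta},\qquad f=\frac{\sin\theta}{\sin\theta+\zeta},\qquad J=\frac{300\,r}{\zeta^2\delta}.$$

Let $R(t)$ be the real rotation of the ancilla qubit by the angle $t$. Define

$$(p,p^\perp)=R(\alpha\sin^2\theta)\,(|0\rangle,|1\rangle),\qquad(q,q^\perp)=R(-\alpha\cos^2\theta)\,(|0\rangle,|1\rangle),$$

so that $p=\cos\alpha\,q+\sin\alpha\,q^\perp$. In the basis $\{q,q^\perp\}$, take

$$B=rf\begin{pmatrix}-\zeta\tan\alpha&\zeta-e^{i\beta}\\ \zeta-e^{-i\beta}&0\end{pmatrix}.\tag{7}$$

Since $\alpha\le1/2$, we have $\|B\|\le rf(1+2\zeta)\le1$. Also

$$\langle q|B|p\rangle=-\kappa e^{i\beta},\qquad\kappa=rf\sin\alpha.\tag{8}$$

Define Hermitian $2\times2$ matrices $X$ and $Y$ by

$$Xp=-\lambda e^{i\beta}\tan\theta\,Bq,\qquad Yq=-\lambda e^{-i\beta}\cot\theta\,Bp,\qquad\langle p^\perp|X|p^\perp\rangle=\langle q^\perp|Y|q^\perp\rangle=J.\tag{9}$$

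These conditions are consistent because (8) makes $\langle p|X|p\rangle=\lambda\kappa\tan\theta$ and $\langle q|Y|q\rangle=\lambda\kappa\cot\theta$ real. They are smooth at $\theta=0$ because $f\cot\theta$ is. The adiabatic path is

$$H_\omega=P_0\otimes(X-x^2B)+(I-P_0)\otimes\big(Y-(1-x^2)B\big)+P_\omega\otimes B.\tag{10}$$

Only the last term depends on $\omega$. By (1), $H_\omega$ acts on $\operatorname{span}\{\psi_0,y\}\otimes\mathbb C^2$ as

$$\begin{pmatrix}X&\lambda B\\ \lambda B&Y\end{pmatrix}.\tag{11}$$

By (9), it annihilates

$$\phi_\omega=\cos\theta\,|\psi_0\rangle\otimes p+e^{i\beta}\sin\theta\,|y\rangle\otimes q.\tag{12}$$

The distance from $\phi_\omega$ to $W_\omega\otimes|0\rangle$ is at most

$$\big(\alpha^2\cos^2\theta\sin^4\theta+\alpha^2\sin^2\theta\cos^4\theta\big)^{1/2}=\alpha\sin\theta\cos\theta\le\delta.$$

**Theorem 2.** For every $N\ge2$, the path (10) has unique ground state (12), starts at $|\psi_0\rangle\otimes|0\rangle$, and $\delta$-follows the walk. Its width is at most $2J$, and

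$$g\ge\frac\zeta2\,k,\qquad k=\frac{\lambda r\sin\alpha}{(\sin\theta+\zeta)\cos\theta},\qquad v\le1+O_\zeta(\delta).\tag{13}$$

Under the schedule $\dot\tau=\epsilon k$, the true state stays within $O_\zeta(\epsilon)$ of $\phi_\omega$.

The gap and width are derived in Appendix A, and the speed and error in Appendix B.

Given $M\ge1$ and $\delta\le1/2$, choose $\zeta=1$ and $r=\min\{1/3,M\delta/600\}$. Then the width is at most $M$, and $k\ge\lambda r\delta/4$. The true state therefore stays within $\delta+O(\epsilon)$ of the walk, and the running time is

$$T=O\!\left(\frac{\sqrt N}{\epsilon\min\{\delta,M\delta^2\}}\right).\tag{14}$$

For fixed $\delta$, Eq. (5) shows that the dependence on $N$ and $\epsilon$ is optimal.

### C. The Reverse Mapping

Wong and Meyer also showed that an ancilla-free, time-independent Hamiltonian with the standard oracle cannot follow Grover's path [5]. Fenner's Hamiltonian [17] follows it using a stronger oracle. One ancilla qubit removes this obstruction as well.

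**Theorem 3.** Let $8/\sqrt N\le\delta\le1/4$. There is a time-independent Hamiltonian of the form (3), with one ancilla qubit and norm $O(1)$, whose evolution traverses $G_\omega(\theta)\otimes|0\rangle$ within distance $\delta$ in time $O(\sqrt N/\delta)$. Any evolution under (3) that does so from $|\psi_0\rangle\otimes|0\rangle$ needs time at least $\sqrt N/(23\delta)$.

*Proof.* The lower bound is (5). For the construction, let $\alpha=\delta/2$ and $q=R(\alpha)|0\rangle$. In (10), take $B=\sigma_y$, $X=|1\rangle\langle1|$ and $Y=I-|q\rangle\langle q|$.

Then (11) equals $I-\Pi+\lambda U$. Here $\Pi$ projects onto the span of $u_0=\psi_0\otimes|0\rangle$ and $u_1=y\otimes q$, and $U$ is Hermitian with $U^2=I$ and $\langle u_1|U|u_0\rangle=i\sin\alpha$. The vectors $u_\pm=(u_0\pm iu_1)/\sqrt2$ lie in orthogonal invariant planes, on which the Hamiltonian is

$$\begin{pmatrix}\pm\lambda\sin\alpha&\lambda\cos\alpha\\ \lambda\cos\alpha&1\mp\lambda\sin\alpha\end{pmatrix}.$$

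The lower eigenvalues are $\frac12-(\frac14\mp\lambda\sin\alpha+\lambda^2)^{1/2}$, and they differ by $\nu\ge\lambda\sin\alpha$. Their eigenvectors are within an angle $\lambda/(1-2\lambda)\le2\lambda$ of $u_\pm$.

The state started at $u_0$ is therefore within $4\lambda$ of $\cos(\nu t/2)u_0+\sin(\nu t/2)u_1$. Hence it is within $4\lambda+\alpha\le\delta$ of $G_\omega(\nu t/2)\otimes|0\rangle$. The traversal takes time at most $\pi/\nu$. ∎

## IV. Adiabatic Local Search with Arbitrary Catalysts

### A. Schedule Dependent Gap Bound

Fix $s$. Let $\sigma=\mathbb E|\phi_\omega\rangle\langle\phi_\omega|$ have largest eigenvalue $\Lambda$, with unit eigenvector $\chi$. Write $\phi_\omega=c_\omega\chi+\xi_\omega$ with $\xi_\omega\perp\chi$, and define

$$\Xi=\mathbb E\,|c_\omega|^2(1-|c_\omega|^2),\qquad K=-\mathbb E\,\bar c_\omega\langle\chi|V_\omega|\xi_\omega\rangle.$$

Let $E_\omega$ be the ground energy, and put $A_\omega=H_\omega-E_\omega\ge0$.

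**Lemma 3.** For every Yes/No path, $K=\mathbb E\,|c_\omega|^2\langle\chi|A_\omega|\chi\rangle$. In particular $K$ is real, and

$$g\,\Xi\le K\le\lambda\sqrt\Xi.$$

Moreover, $|\Lambda'|\le2v\sqrt\Xi$ for almost every $s$.

*Proof.* The equation $\sigma\chi=\Lambda\chi$ gives $\mathbb E\,\bar c_\omega\xi_\omega=0$. From $A_\omega\phi_\omega=0$ and $\xi_\omega\perp\chi$ we get

$$|c_\omega|^2\langle\chi|A_\omega|\chi\rangle=-\bar c_\omega\langle\chi|D+V_\omega|\xi_\omega\rangle.$$

The term containing $D$ averages to zero, which proves the identity. The lower bound on $K$ follows from $\langle\chi|A_\omega|\chi\rangle\ge g(1-|c_\omega|^2)$.

For the same reason, $V_\omega$ can be replaced in $K$ by $V_\omega-\mathbb EV_\omega$. Since $\mathbb E(V_\omega-\mathbb EV_\omega)^2=\lambda^2I\otimes B^2$, the Cauchy–Schwarz inequality gives the upper bound.

Finally, $\Lambda$ is Lipschitz, and $\Lambda'=\langle\chi|\sigma'|\chi\rangle$ wherever $\Lambda$ and $\sigma$ are differentiable. This is at most $2v\,\mathbb E|c_\omega|\sqrt{1-|c_\omega|^2}\le2v\sqrt\Xi$ in absolute value. ∎

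The operator $D$ has dropped out, and no symmetry was assumed.

### B. The Optimal Catalyst Coefficient

**Theorem 4.** Consider Yes/No paths whose initial ground state is independent of $\omega$ and whose final ground states are mutually orthogonal. The infimum of their costs is exactly $\sqrt{N-1}/2$. A $Z$ catalyst approaches this value without an ancilla.

*Proof.* By Lemma 3, $v/g\ge|\Lambda'|/(2\lambda)$. The eigenvalue $\Lambda$ falls from $1$ to $1/N$, so

$$\mathcal C\ge\frac{1-1/N}{2\lambda}=\frac{\sqrt{N-1}}2.$$

For the upper bound take $H_\omega=-\gamma P_0-fP_\omega$ with $\gamma\ge0$ and $0\le f\le1$. Its ground state is $G_\omega(\theta)$, where

$$g\sin2\theta=2\lambda f,\qquad g\cos2\theta=\gamma-f(1-2x^2).$$

Along any such path with increasing $\theta$,

$$\mathcal C=\int\frac{\sin2\theta}{2\lambda f}\,d\theta.\tag{15}$$

First raise $f$ from $0$ to $1$ at fixed $\gamma=\gamma_0>1$. During this stage $g\ge\gamma_0-1$ and $\theta\le\lambda/(\gamma_0-1)$, so it costs at most $\lambda/(\gamma_0-1)^2$. Then lower $\gamma$ to $0$ at $f=1$. By (15), this costs at most $(1-x^2)/(2\lambda)=\sqrt{N-1}/2$. Let $\gamma_0\to\infty$. ∎

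The choice $\gamma_0=2$ is already within $1/\sqrt N$ of the optimum. With the schedule $\dot\theta=\epsilon g$, Lemma 1 applies with $\eta=\epsilon\,\partial_\theta G_\omega$ and bounds the true error by $(2+\pi/2)\epsilon$.

Equation (15) shows that the coefficient functions explored in [6] affect the cost only through the oracle strength $f$. Full strength is best, and by Theorem 4 no other catalyst improves on it.

### C. The Sluggish Interval on the Walk's Path

Near the walk's path, the leading contribution to $K$ is imaginary. But $K$ is real by Lemma 3, so it must be small.

**Theorem 5.** Fix $\tau_0\in(0,\pi/4]$, and let $x$ and $\delta$ be sufficiently small in terms of $\tau_0$. Suppose every $\phi_\omega$ is within $\delta$ of $W_\omega(\tau)\otimes a$, where $\tau_0\le\tau\le\pi/2-\tau_0$. Then

$$\Xi=\cos^2\tau\sin^2\tau+O(x^2+\delta),\qquad K\le x\delta\,\big(1+O(x+\delta)\big).$$

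If the width is at most $M$ with $M\ge1$, then also $K=O(xM\delta^2)$. Consequently

$$g=O\big(\min\{\delta,M\delta^2\}/\sqrt N\big).$$

The implied constants depend only on $\tau_0$. The proof is in Appendix C.

## V. Result

Let $\mathcal C^*(N,\delta,M)$ be the infimum of $\mathcal C$ over all Yes/No paths of width at most $M$ that $\delta$-follow the walk, with any ancilla.

**Theorem 6.** There are absolute constants $N_0$ and $\delta_0>0$ such that, uniformly for $N\ge N_0$, $0<\delta\le\delta_0$ and $1\le M\le\infty$,

$$\mathcal C^*(N,\delta,M)=\Theta\!\left(\frac{\sqrt N}{\min\{\delta,M\delta^2\}}\right).$$

Moreover,

$$\lim_{\delta\to0}\,\liminf_{N\to\infty}\frac{\delta\,\mathcal C^*(N,\delta,\infty)}{\sqrt N}=\lim_{\delta\to0}\,\limsup_{N\to\infty}\frac{\delta\,\mathcal C^*(N,\delta,\infty)}{\sqrt N}=\frac\pi{16}.$$

One ancilla qubit suffices for both upper bounds.

*Proof. Lower bounds.* By (6), $|\Lambda-\cos^2\tau|\le\delta+x^2$ along the path. Fix $0<\ell<1/2$. For small $x$ and $\delta$, the eigenvalue $\Lambda$ crosses the whole interval $[\ell,1-\ell]$, and Theorem 5 applies whenever $\Lambda$ lies in it. There Lemma 3 gives

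$$\frac vg\ge\frac{|\Lambda'|\sqrt\Xi}{2K},\qquad\Xi=\Lambda(1-\Lambda)+O(x^2+\delta).$$

Taking $\ell=1/4$ proves the $\Omega$ bound. For general $\ell$ we obtain

$$\mathcal C\ge\big(1-O_\ell(x+\delta)\big)\frac{\sqrt N}{2\delta}\int_\ell^{1-\ell}\sqrt{\Lambda(1-\Lambda)}\,d\Lambda.$$

The integral tends to $\pi/8$ as $\ell\to0$.

*Upper bounds.* The $O$ bound follows from (13) with the parameters used for (14). For the constant, fix $\zeta$ and $\delta$ and take $r=1/(1+2\zeta)$.

Appendix A shows that $\liminf_{N\to\infty}g/k\ge1$ for each $\tau\in(0,\pi/2)$. By (13), $xv/g$ is bounded uniformly in $N$ and $\tau$. The reverse Fatou lemma then gives

$$\limsup_{\delta\to0}\,\limsup_{N\to\infty}\frac{\delta\,\mathcal C}{\sqrt N}\le(1+2\zeta)\int_0^{\pi/2}(\sin\tau+\zeta)\cos\tau\,(\sin\tau\cos\tau+\zeta)\,d\tau.$$

As $\zeta\to0$, this tends to $\int_0^{\pi/2}\sin^2\tau\cos^2\tau\,d\tau=\pi/16$. ∎

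The table compares these results with earlier ones. The times from [4, 9] are expressed in our normalization of $\epsilon$.

| Algorithm | Oracle | Ground-state path | Time |
|---|---|---|---|
| Roland–Cerf [4] | Yes/No | Grover | $\approx\pi\sqrt N/(2\epsilon)$ |
| Adamson–Wallden [9] | Yes/No | Grover | $\sqrt{N-1}/\epsilon$ |
| Wong–Meyer [5] | stronger than Yes/No | CTQW | not comparable |
| Chiang–Alsing [6] | Yes/No | real, far from CTQW | $O(\sqrt N)$, numerically |
| Theorem 4 | Yes/No | Grover | $\sqrt{N-1}/(2\epsilon)$, exact infimum |
| Theorems 2 and 6 | controlled Yes/No | within $\delta$ of CTQW | $\Theta\big(\sqrt N/(\epsilon\min\{\delta,M\delta^2\})\big)$, optimal |

## VI. Conclusion

We have determined the extent of the irreconcilability issue. With an uncontrolled oracle, every adiabatic path departs from the walk by a constant distance. With one control qubit, each algorithm can follow the other's path to any fixed accuracy while keeping the quadratic speedup. Following the walk adiabatically costs a factor $\Theta(\delta^{-2})$ at constant energy. Without an energy limit, it costs asymptotically $\pi/(8\delta)$ times the unconstrained optimum.

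The lower bounds in Theorems 4–6 concern the gap and the local adiabatic cost. They do not constrain protocols that violate the adiabatic condition, such as resonant driving. The bound (5) and the error estimates for our algorithms hold for the true dynamics.

## Appendix A: Energy Gap of the Path (10)

We use the following elementary bounds:

$$\sin\alpha\ge\delta/2,\qquad\|B\|\le3rf,\qquad\lambda\le\cos\theta,\qquad\tan\theta\le\sqrt{N-1}.$$

Values at $\theta=0$ are defined by continuity.

**The invariant block.** In the block (11), the orthogonal complement of $\phi_\omega$ has the orthonormal basis

$$e_1=-\sin\theta\,\psi_0\otimes p+e^{i\beta}\cos\theta\,y\otimes q,\qquad e_2=\psi_0\otimes p^\perp,\qquad e_3=y\otimes q^\perp.$$

By (8) and (9), the matrix $\hat H$ of $H_\omega$ in this basis has entries

$$\hat H_{11}=\frac{\lambda\kappa}{\sin\theta\cos\theta}=k,\qquad\hat H_{22}=\hat H_{33}=J,$$

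$$\hat H_{21}=\frac{\lambda e^{i\beta}\langle p^\perp|B|q\rangle}{\cos\theta},\qquad\hat H_{31}=-\frac{\lambda\langle q^\perp|B|p\rangle}{\sin\theta},\qquad\hat H_{32}=\lambda\langle q^\perp|B|p^\perp\rangle.$$

Write $\hat H=\Gamma(I+F)\Gamma$ with $\Gamma=\operatorname{diag}(\sqrt k,\sqrt J,\sqrt J)$. The vector $(\hat H_{21},\hat H_{31})$ has norm at most $3k/\sin\alpha$. Since $k\le r\sin\alpha/\zeta$, we have $k/(J\sin^2\alpha)\le1/150$. Therefore

$$\|F\|\le3\sqrt{\frac{k}{J\sin^2\alpha}}+\frac{3\lambda r}J\le\frac12,\qquad\hat H\ge(1-\|F\|)\,k.\tag{A1}$$

**The remaining states.** On $\{\psi_0,y\}^\perp\otimes\mathbb C^2$, the Hamiltonian acts on the ancilla as $\tilde Y=Y-(1-x^2)B$. Put $n=f(\lambda\cot\theta+1-x^2)\le2/\zeta$. In the basis $\{q,q^\perp\}$,

$$\tilde Y_{11}\ge\zeta rn\sin\alpha,\qquad|\tilde Y_{12}|\le3rn,\qquad\tilde Y_{22}=J.$$

It follows that $|\tilde Y_{12}|^2/(\tilde Y_{11}\tilde Y_{22})\le36/300<1/4$. Hence

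$$\tilde Y\ge\frac\zeta2\,rn\sin\alpha=\frac\zeta2\,k\big(\cos^2\theta+\sqrt{N-1}\sin\theta\cos\theta\big)\ge\frac\zeta2\,k.\tag{A2}$$

Equations (A1) and (A2) show that $\phi_\omega$ is the unique ground state and that $g\ge\zeta k/2$.

Now fix $\tau\in(0,\pi/2)$, $\zeta$, $\delta$ and $r$, and let $N\to\infty$. Then $\|F\|\to0$ and the bracket in (A2) diverges, so $\liminf g/k\ge1$.

Finally, $\|Xp\|$ and $\|Yq\|$ are at most $3r/\zeta$. Thus $0\le H_\omega\le J+9r/\zeta\le2J$.

## Appendix B: Time Integration Along the Path (10)

Primes denote $\tau$ derivatives. From (2),

$$\theta'=\sqrt{1-x^2}\,\sin\beta,\qquad\beta'=-\frac{x}{\cos^2\theta}.$$

We have $\langle\phi_\omega|\phi_\omega'\rangle=i\beta'\sin^2\theta$. The coordinates of $\phi_\omega'$ along $e_1,e_2,e_3$ form the vector

$$w=\Big(-i\sqrt{1-x^2}\,e^{i\beta},\quad\theta'\cos\theta\,\partial_\theta(\alpha\sin^2\theta),\quad-\theta'e^{i\beta}\sin\theta\,\partial_\theta(\alpha\cos^2\theta)\Big).$$

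Hence $v=\|w\|\le1+O_\zeta(\delta)$.

Multiply $\phi_\omega$ by the phase $\exp(-i\int\beta'\sin^2\theta\,d\tau)$, which makes its derivative orthogonal to it. For the schedule $\dot\tau=\epsilon k$, the vector $\eta$ of Lemma 1 is this phase times the vector with coordinates

$$\epsilon k\hat H^{-1}w=\epsilon\,\tilde\Gamma(I+F)^{-1}\tilde\Gamma w,\qquad\tilde\Gamma=\operatorname{diag}\big(1,\sqrt{k/J},\sqrt{k/J}\big).$$

Call a function of $\tau$ *tame* if its supremum norm and total variation are bounded in terms of $\zeta$ alone. Sums and products of tame functions are tame. The functions $\theta$, $\beta$, $\int\beta'\sin^2\theta\,d\tau$ and $\sqrt{\lambda/\cos\theta}$ are monotone and bounded, so they are tame. It follows that the phase, the vectors $e_j$ and $w$, and the matrix $B/(rf)$ are tame.

The functions $\delta/\sin\alpha$ and $\sin\theta+\zeta$ are tame, and they are bounded below in terms of $\zeta$. Substituting the definitions of $k$ and $J$, each of $F_{21}$, $F_{31}$ and $\sqrt{k/J}$ is $\sqrt{\lambda/\cos\theta}$ times a tame function. The entry $F_{32}$ is also tame. Since $\|F\|\le1/2$, the inverse $(I+F)^{-1}$ is tame.

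Thus $\eta/\epsilon$ is tame, and Lemma 1 bounds the error by $O_\zeta(\epsilon)$. This completes the proof of Theorem 2.

## Appendix C: Proof of Theorem 5

Write $C=\cos\tau$, $S=\sin\tau$, $u=\psi_0\otimes a$ and $u_\omega=|\omega\rangle\otimes a$. Choose phases so that

$$\phi_\omega=Cu+iSu_\omega+d_\omega,\qquad\|d_\omega\|\le\delta.$$

Define

$$\delta_{\rm in}^2=\mathbb E\|P_\omega d_\omega\|^2,\qquad\delta_{\rm out}^2=\mathbb E\|(I-P_\omega)d_\omega\|^2,\qquad\mu=\|Ba\|,\qquad b=\langle a|B|a\rangle.$$

Then $\delta_{\rm in}^2+\delta_{\rm out}^2\le\delta^2$.

**Step 1: the top eigenvector.** The operator $\sigma$ is within $\delta$, in operator norm, of (6) tensored with $|a\rangle\langle a|$. The latter has top eigenvector $u$, with eigenvalue $|c_0|^2$ separated from the rest of the spectrum by at least $C^2$. Therefore

$$\chi=u+h,\qquad\|h\|=O(\delta),\qquad\Lambda=|c_0|^2+O(\delta),\qquad c_\omega=c_0+O(\delta).$$

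This gives the stated value of $\Xi$. We choose the phase of $\chi$ so that $\langle u|h\rangle=-\|h\|^2/2$.

Project the equation $\Lambda\chi=\mathbb E\,\bar c_\omega\phi_\omega$ orthogonally to $u$. We have $\mathbb E(u_\omega-xu)=0$, and $\|\mathbb E\,t_\omega(u_\omega-xu)\|\le x\max|t_\omega|$ for any scalars $t_\omega$. Also $\|\mathbb E\,d_\omega\|\le\delta_{\rm out}+x\delta$. Together these give

$$|c_0|\,\|h\|\le\delta_{\rm out}+O(\delta^2+x\delta).\tag{C1}$$

**Step 2: the reality of $K$.** We have $P_\omega\chi=xu_\omega+P_\omega h$ and $\mathbb E\|P_\omega h\|^2=x^2\|h\|^2$. Furthermore,

$$P_\omega\xi_\omega=iS(1-x^2)u_\omega+z_\omega,\qquad z_\omega=P_\omega d_\omega+x(c_0-c_\omega)u_\omega-c_\omega P_\omega h,$$

where $(\mathbb E\|z_\omega\|^2)^{1/2}\le\delta_{\rm in}+O(x\delta)$. Substituting into the definition of $K$ gives

$$-K=ixS(1-x^2)\,b\;\mathbb E\bar c_\omega+\mathcal R,\tag{C2}$$

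$$|\mathcal R|\le\big(|c_0|+O(\delta)\big)\,\mathbb E\big[x\mu\|z_\omega\|+S\mu\|P_\omega h\|+\|P_\omega h\|\,\|z_\omega\|\big].$$

Apply Cauchy–Schwarz, Eq. (C1), and the identity $|c_0|^2+S^2=1+x^2S^2$. We obtain

$$|\mathcal R|\le x\mu\big(|c_0|\delta_{\rm in}+S\delta_{\rm out}\big)+O(x\delta^2+x^2\delta\mu)\le x\delta\big[\mu(1+O(x))+O(\delta)\big].$$

The number $\mathbb E\bar c_\omega=C+O(x+\delta)$ has argument $\vartheta=O(x+\delta)$. Multiply (C2) by $e^{-i\vartheta}$ and take real parts. Since $K$ and $b$ are real, $K\cos\vartheta\le|\mathcal R|$. Equation (C2) then bounds $b$ as well:

$$K\le x\delta\big[\mu(1+O(x+\delta))+O(\delta)\big],\qquad|b|=O(\mu\delta+\delta^2).\tag{C3}$$

Since $\mu\le1$, this proves the first bound on $K$.

**Step 3: bounded width.** Suppose $0\le A_\omega\le M$. Define the seminorm $\|z\|_\omega=\|A_\omega^{1/2}z\|$. It satisfies

$$\|\phi_\omega\|_\omega=0,\qquad\|z\|_\omega\le\sqrt M\,\|z\|,\qquad\|A_\omega z\|\le\sqrt M\,\|z\|_\omega.$$

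Put $\Delta=M\delta^2+\mu\delta$. Lemma 3 and (C3) give $\mathbb E\|\chi\|_\omega^2=O(\Delta)$. Since $u=\chi-h$ and $iSu_\omega=\phi_\omega-Cu-d_\omega$, it follows that

$$\mathbb E\|u\|_\omega^2=O(\Delta),\qquad\mathbb E\|u_\omega\|_\omega^2=O(\Delta).$$

Now average over distinct pairs $\omega,\omega'$. The value $\langle u|V_\omega|u\rangle=b/N$ does not depend on $\omega$, so

$$E_{\omega'}-E_\omega=\|u\|_\omega^2-\|u\|_{\omega'}^2.$$

Thus $\mathbb E|E_{\omega'}-E_\omega|=O(\Delta)$. We also have

$$(A_\omega-A_{\omega'})u_\omega=|\omega\rangle\otimes Ba+(E_{\omega'}-E_\omega)u_\omega.\tag{C4}$$

Taking the inner product with $u_\omega$ and using (C3) gives $\mathbb E\|u_\omega\|_{\omega'}^2=O(\Delta)$. Taking norms in (C4) then gives

$$\mu=O\big(\sqrt{M\Delta}+\Delta\big)=O\big(\sqrt{M\Delta}\big),$$

because $\Delta\le2M$. Hence $\mu^2=O(M^2\delta^2+M\delta\mu)$, and so $\mu=O(M\delta)$. Inserting this in (C3) yields $K=O(xM\delta^2)$. The bound on $g$ follows from $g\le K/\Xi$. ∎
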